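# Causality Bounds on Amplitude Birefringence in Gravitational Wave Propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametrized tests of gravitational parity violation treat amplitude birefringence as independent of the speed of gravitational waves. We show that the two are linked whenever the response of the metric is causal, passive and transparent below a cutoff frequency $\Lambda$. We derive a sharp inequality that bounds the wavenumber dependence of the graviton's kinetic function by $\sqrt{1-v^2}$, where $v$ is the group velocity. It holds to all orders in the derivative expansion, and explicit Lagrangians saturate it. At long wavelengths it restricts the Chern-Simons length to $|\ell|\le 2\sqrt{1-c_T^2}/\Lambda$, so that exactly luminal waves have no amplitude birefringence. We translate the inequality into bounds on the propagation parameters and on the parametrized post-Einsteinian waveform. For a cutoff of at least 1 kHz, the arrival time of GW170817 then limits the birefringent attenuation to $|\kappa|<1.6\times10^{-6}\,{\rm Gpc}^{-1}$, four orders of magnitude below the direct GWTC-3 constraint.

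## I. Introduction

Gravitational waves (GWs) from compact binaries can test whether gravity distinguishes left from right. If it does, the two circular polarizations may arrive with different phases (velocity birefringence) or different strengths (amplitude birefringence). The second effect is the characteristic prediction of Chern-Simons gravity [2,3]. It also occurs in ghost-free scalar-tensor and symmetric teleparallel theories [4,5].

Jenks, Choi, Lagos and Yunes [1] collected these effects in a single propagation equation,

$$
h''_{R,L}+\Big\{2\mathcal H+\lambda_{R,L}\sum_{n\ {\rm odd}}k^n\Big[\frac{\alpha_n\mathcal H}{(\Lambda_{\rm PV}a)^n}+\frac{\beta_n}{(\Lambda_{\rm PV}a)^{n-1}}\Big]\Big\}h'_{R,L}+a^2\Omega_{R,L}^2h_{R,L}=0, \tag{1}
$$

and mapped its solutions to the parametrized post-Einsteinian (ppE) framework [6]. The frequencies $\Omega_{R,L}$ carry the velocity birefringence, and the free functions $\alpha_n,\beta_n$ carry the amplitude birefringence. Searches for the latter [7,8] have reached $\kappa=-0.019^{+0.038}_{-0.029}\,{\rm Gpc}^{-1}$ for the attenuation at 100 Hz [8]. The much more precise speed measurement from GW170817 [9] has not been thought to constrain it, because Chern-Simons waves on a cosmological background are luminal.

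Several theoretical restrictions are known. The absence of ghosts below a frequency $\Lambda$ requires the Chern-Simons length to obey $|\ell|\Lambda<1$ [10,11]. Kobayashi [11] also showed that, in this theory, the amplitude ratio depends only on the endpoints of the ray when tensor-scalar mixing is negligible. Time delays and scattering amplitudes bound the coupling of dynamical Chern-Simons gravity [12–14]. Those bounds can be very strong, but they rely on a particular field content and do not apply to Eq. (1) in general.

A theory-independent approach was initiated by Heller, Serantes, Spaliński and Withers [15], who bounded dispersion relations using microcausality. Creminelli, Mancini and McBlain [16] and Pajer and Salehian [17] recently made these bounds optimal for real dispersion relations. Their starting point is the location of the poles of the retarded propagator, which leaves the residues unconstrained [17]. Amplitude birefringence is a property of the residue, and so escapes these bounds.

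In this work we bound the residue. We use the fact that a causal and passive response is a Herglotz function of several variables [18–20], together with Agler's decomposition of such functions in two variables [21,22]. The limiting case of an exactly luminal pole has a known counterpart in function theory, where the weight on a coordinate line is constant [23,24]. Our contributions are the sharp inequality away from that limit, a version that tolerates small violations of passivity, and the consequences for GWs. The inequality improves the ghost bound by the factor $2\sqrt{1-c_T^2}$, which is of order $10^{-7}$ or smaller.

The paper is organized as follows. Section II states the assumptions, derives the bound and applies it to Eq. (1) and to specific theories. Section III gives the resulting waveform, Sec. IV the observational constraints, and Sec. V the limitations. The appendices contain the function theory, the saturating models and the stability estimate. We set the speed of light to one. In Eq. (1), primes are derivatives with respect to conformal time $\eta$, $\mathcal H=a'/a$, $k$ is the comoving wavenumber, and $\lambda_{R,L}=\pm1$.

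## II. Causal Parametrization of Parity-Violating GW Propagation

### A. Parity-violating response

Consider a region much smaller than the Hubble radius, in which the background is homogeneous, isotropic and stationary. We drive it with a stress that depends only on $t$ and $z$ and is traceless and transverse to the $z$ axis. Such a stress is automatically conserved. The components $h_+$ and $h_\times$ that it excites are unchanged by gauge transformations with the same planar symmetry.

Let $h=(h_+-ih_\times)/\sqrt2$, and let $J$ be the corresponding combination of stresses. For modes $e^{-i\omega t+ipz}$, rotational invariance gives $h=G(\omega,p)J$. We normalize $J$ so that $G=1/(p^2-\omega^2)$ in general relativity (GR). At positive frequency the two signs of $p$ are the two helicities, so that $p=\lambda_{R,L}k/a$.

Our assumptions are the following.

1. **Causality.** The kernel of $G$ is a tempered distribution supported in $t\ge|z|$.

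2. **Passivity.** A source cannot have extracted net energy by the time of any spacelike slice. That is, for smooth, compactly supported $J$, all $T$ and all $|s|<1$,
$$
{\rm Re}\int_{t<T+sz}\bar J\,\partial_t h\;dt\,dz\ \ge 0. \tag{2}
$$

3. **Transparency below a cutoff.** For each real $p$ considered, $\mathcal D=1/G$ continues analytically to a neighborhood of the segment $\{(\omega,p):-\Lambda<\omega<\Lambda\}$. It is real for real arguments and has the form
$$
\mathcal D=K(\omega^2,p)\,[\Omega(p)^2-\omega^2]. \tag{3}
$$
Here $K$ and $\Omega$ are analytic, $|\Omega|<\Lambda$, $\Omega(0)=0$, and the on-shell kinetic function $\mathcal K(p)=K(\Omega(p)^2,p)$ is positive.

4. **Convergent derivative expansion.** The function $K$ is holomorphic for complex $|\omega|<\Lambda$, $|p|<p_*$. The function $\Omega$ is holomorphic, with $|\Omega|<\Lambda$, for $|p|<p_*$.

5. **Adiabatic propagation.** Over cosmological distances, GWs obey a real, local quadratic action with slowly varying coefficients. Its symbol at each time is a function $\mathcal D$ of the kind above.

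The main inequality uses only Assumptions 1–3. Assumption 4 serves to compare speeds at different wavenumbers, and Assumption 5 connects the result to Eq. (1). We do not limit the number of derivatives or assume that parity violation is small. Evenness in $\omega$ in Eq. (3) follows from reality and invariance under a half turn about the $x$ axis.

The residue of the graviton pole is proportional to $1/\mathcal K$. We write

$$
v=\frac{d\Omega}{dp},\qquad c_T=v(0)>0,\qquad \ln\frac{\mathcal K(p)}{\mathcal K(0)}=\sum_{n\ge1}\ell_np^n,\qquad \ell\equiv\ell_1 . \tag{4}
$$

Chern-Simons gravity corresponds to $\Omega=p$ and $\mathcal K=1+\ell p$.

### B. Bound on the kinetic function

Our main result is that Assumptions 1–3 imply $|v|\le1$ and

$$
\boxed{\ \left|\frac{d\ln\mathcal K}{dp}\right|\le\frac{2\Lambda\sqrt{1-v^2}}{\Lambda^2-\Omega^2}\ } \tag{5}
$$

at every $p$ where they hold. At $p=0$ they imply the refinement

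$$
\ell^2\ \le\ 4(1-c_T^2)\,\frac{\partial\ln K}{\partial\omega^2}\bigg|_{\omega=p=0}\ \le\ \frac{4(1-c_T^2)}{\Lambda^2}. \tag{6}
$$

Appendix B shows that Eq. (5) is attained for any $0<\Omega<\Lambda$ and $0<v<1$. It also realizes every $|\ell|<2\sqrt{1-c_T^2}/\Lambda$. We now derive these inequalities.

**Positivity at complex momenta.** This first step is standard [18,20]. By Assumption 1, $G$ is holomorphic in the tube ${\rm Im}\,\omega>|{\rm Im}\,p|$. Multiply Eq. (2) by $2\tau e^{-2\tau T}$, with $\tau>0$, and integrate over $T$. Parseval's theorem gives

$$
\int|\tilde J|^2\,{\rm Im}(\omega G)\ge0
$$

over the plane ${\rm Im}\,\omega=\tau$, ${\rm Im}\,p=s\tau$. The transforms $\tilde J$ are dense in Schwartz space, so ${\rm Im}(\omega G)\ge0$ throughout the tube. By the open mapping theorem $\omega G$ has no zeros there. Hence

$$
W(\omega,p)=-\frac{\mathcal D}{\omega}=K\,\frac{\omega^2-\Omega^2}{\omega} \tag{7}
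$$

is holomorphic, with ${\rm Im}\,W\ge0$, whenever $\omega-p$ and $\omega+p$ both lie in the upper half-plane.

Fix a real $p$. Appendix A deduces from this property that there are a real Hilbert space, a symmetric operator $B$ with $B^2=1$, and vectors $\chi(\omega)$, $0<|\omega|<\Lambda$, such that

$$
\langle\chi(\omega),\chi(\omega')\rangle=\frac{W(\omega,p)-W(\omega',p)}{\omega-\omega'}, \tag{8}
$$

$$
\langle B\chi(\omega),\chi(\omega)\rangle=-\partial_pW(\omega,p),\qquad \langle B\chi(\omega),\chi(-\omega)\rangle=0. \tag{9}
$$

At $\omega'=\omega$, Eq. (8) reads $\|\chi\|^2=\partial_\omega W$. The explicit form of $\chi$ given below shows that it is smooth.

**The mass shell.** Suppose first that $\Omega\neq0$. Put $e_\pm=\chi(\pm\Omega)$ and $d_\pm=\partial_\omega\chi(\pm\Omega)$. On the two shells $\omega=\pm\Omega$ we have $W=0$, $\partial_\omega W=2\mathcal K$ and $\partial_pW=\mp2v\mathcal K$. Equations (8) and (9) therefore give

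$$
\|e_\pm\|^2=2\mathcal K,\qquad \langle Be_\pm,e_\pm\rangle=\pm2v\mathcal K,\qquad \langle e_+,e_-\rangle=\langle Be_+,e_-\rangle=0 .
$$

Define $y_\pm=(B\mp v)e_\pm$. Each of these vectors is orthogonal to both $e_+$ and $e_-$. Since $B^2=1$, they also satisfy

$$
\|y_\pm\|^2=2\mathcal K(1-v^2),\qquad \langle y_+,y_-\rangle=0. \tag{10}
$$

In particular, $|v|\le1$. Differentiating $2\mathcal K=\partial_\omega W(\pm\Omega(p),p)$, and using Eqs. (8) and (9), we find

$$
2\frac{d\mathcal K}{dp}=\partial_\omega\partial_pW\pm v\,\partial_\omega^2W=-2\langle y_\pm,d_\pm\rangle .
$$

The average over the two signs is

$$
2\frac{d\mathcal K}{dp}=-\Big\langle y_++y_-,\frac{d_++d_-}{2}\Big\rangle-\Big\langle y_+-y_-,\frac{d_+-d_-}{2}\Big\rangle . \tag{11}
$$

The vectors $y_+\pm y_-$ have norm $2\sqrt{\mathcal K(1-v^2)}$, which is the origin of the square root in Eq. (5). They are orthogonal to $a_\pm=(e_+\pm e_-)/2$, so multiples of $a_\pm$ may be removed from the second entries in Eq. (11). Note that $\|a_\pm\|^2=\mathcal K$.

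**The spectral gap.** At fixed $p$, $W$ is an odd Herglotz function of $\omega$. It is real and analytic on $(-\Lambda,\Lambda)$, apart from a simple pole at zero. Its Nevanlinna representation [25] is therefore

$$
W=-\frac V\omega+\int\frac{\omega\,d\nu(x)}{1-x\omega}, \tag{12}
$$

where $V\ge0$ and $\nu$ is a finite, positive, even measure on $[-1/\Lambda,1/\Lambda]$. By Eq. (8), we may compute all inner products of the vectors $\chi$ by identifying

$$
\chi(\omega)=\Big(\frac{\sqrt V}{\omega},\ \frac1{1-x\omega}\Big)\in\mathbb R\oplus L^2(\nu).
$$

With $g=1/(1-x^2\Omega^2)$, this gives $a_+=(0,g)$, $a_-=(\sqrt V/\Omega,\ x\Omega g)$, and

$$
\frac{d_++d_-}{2}+\frac{a_-}{\Omega}=(0,\,2xg^2)\equiv\xi_1,\qquad \frac{d_+-d_-}{2}=(0,\,2x^2\Omega g^2)\equiv\xi_2 .
$$

Because $\|a_+\|^2=\mathcal K$, the measure $g^2d\nu/\mathcal K$ has unit mass. Let $\bar Y$ and $\Sigma^2$ be the mean and variance of $Y=x^2g$ in this measure. Using $g=1+\Omega^2Y$, we obtain

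$$
\|\xi_1\|^2-\frac{\langle\xi_1,a_-\rangle^2}{\mathcal K}=4\mathcal K(\bar Y+\Omega^2\Sigma^2),\qquad
\|\xi_2\|^2-\frac{\langle\xi_2,a_+\rangle^2}{\mathcal K}=4\mathcal K\,\Omega^2\Sigma^2 .
$$

The Cauchy-Schwarz inequality in Eq. (11) now yields

$$
\left|\frac{d\ln\mathcal K}{dp}\right|\le2\sqrt{1-v^2}\,\Big(\sqrt{\bar Y+\Omega^2\Sigma^2}+|\Omega|\,\Sigma\Big). \tag{13}
$$

The variable $Y$ lies between $0$ and $Y_*=1/(\Lambda^2-\Omega^2)$. Writing $\bar Y=qY_*$, with $0\le q\le1$, we therefore have $\Sigma^2\le q(1-q)Y_*^2$. The parenthesis in Eq. (13) is at most

$$
Y_*\Big(\sqrt q\,\sqrt{\Lambda^2-q\Omega^2}+\sqrt{1-q}\,\sqrt{q\Omega^2}\Big)\le Y_*\Lambda ,
$$

again by Cauchy-Schwarz. This proves Eq. (5) for $\Omega\neq0$.

The zeros of $\Omega$ are isolated, and Assumption 3 holds near each of them with any cutoff smaller than $\Lambda$. Equation (5) thus extends to them by continuity.

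Finally, Eq. (12) gives $K\,(\omega^2-\Omega^2)=-V+\int\omega^2d\nu/(1-x^2\omega^2)$. Differentiating twice with respect to $\omega^2$ shows that $\bar Y=\partial\ln K/\partial\omega^2$ on shell. The limit $p\to0$ of Eq. (13), together with $\bar Y\le Y_*$, is Eq. (6).

**Speeds at different wavenumbers.** We will also need a known consequence of microcausality [15–17]. Under Assumption 4, the absence of poles in the tube gives ${\rm Im}\,\Omega\le|{\rm Im}\,p|$. The function $p-\Omega$ is then typically real, meaning that it preserves the sign of the imaginary part. It has the Robertson representation

$$
p-\Omega=(1-c_T)\int_{-1}^1\frac{p\,d\mu(b)}{1-2bp/p_*+p^2/p_*^2},
$$

with $\mu$ a probability measure. Differentiating, we find for real $p$ and $r=|p|/p_*<1$ that

$$
\frac{1-r}{(1+r)^3}\,(1-c_T)\ \le\ 1-v(p)\ \le\ \frac{1+r}{(1-r)^3}\,(1-c_T). \tag{14}
$$

A measurement of one helicity at one frequency therefore controls the speed of both helicities.

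### C. Modified GW propagation

Under Assumption 5, the wave action $a^3|\partial_\omega\mathcal D|\,|h|^2$ is conserved at leading WKB order [26]. The two solutions for each helicity thus have amplitude $(a^3\mathcal K|\Omega|)^{-1/2}$ and conformal frequencies $\pm a\Omega$. Their Wronskian is proportional to $1/(a^2\mathcal K)$, so the second-order equation that they obey has friction coefficient $2\mathcal H+(\ln\mathcal K)'$. This remains true when the action contains higher time derivatives.

Comparing the parity-odd part of this friction with Eq. (1) gives

$$
\frac{\alpha_nH}{\Lambda_{\rm PV}^n}+\frac{\beta_n}{\Lambda_{\rm PV}^{n-1}}=\dot\ell_n-nH\ell_n\qquad(n\ {\rm odd}), \tag{15}
$$

where $H=\mathcal H/a$ and the dot is a derivative with respect to cosmic time.

As in Ref. [1], let $\delta\phi_A$ be half the integral of the parity-odd friction, so that $h_{R,L}$ acquire factors $e^{\mp\delta\phi_A}$. The integral is a difference of endpoint values, as in Chern-Simons gravity [3,11]:

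$$
\delta\phi_A=\mathcal A_o-\mathcal A_s,\qquad \mathcal A=\frac14\ln\frac{\mathcal K(k/a)}{\mathcal K(-k/a)} .
$$

The labels $o$ and $s$ refer to the observer and the source.

We now integrate Eq. (5) from $-k/a$ to $k/a$, using $|\Omega(p)|\le|p|$. Let $\sigma$ be the maximum of $\sqrt{1-v^2}$ on this interval, and put $k=2\pi f$ with $a_o=1$. For a source at redshift $z$ with $2\pi f(1+z)<\Lambda$, we obtain

$$
|\delta\phi_A|\le\sigma_o\,{\rm artanh}\frac{2\pi f}{\Lambda}+\sigma_s\,{\rm artanh}\frac{2\pi f(1+z)}{\Lambda}. \tag{16}
$$

This bounds the sum of all orders $n$ in Eq. (1), for arbitrary slow time dependence of the coefficients. It contains no factor of the distance.

### D. Mapping to parity-violating theories

If $c_T=1$, Eq. (14) gives $v\equiv1$ for $|p|<p_*$, and Eq. (5) then gives $\ell_n=0$ for every $n$. The parametrization of Ref. [1] contains no parity-even shift of the speed. Under our assumptions, its amplitude terms must therefore vanish unless such a shift is added. Table I lists the consequences for individual theories.

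| Theory | Origin of $\ell$ | $c_T$ | Consequence |
|---|---|---|---|
| Chern-Simons [2,3] | time derivative of the scalar | $1$ | $\ell=0$ |
| Ghost-free scalar-tensor [4], higher-derivative symmetric teleparallel [5] | term $\epsilon^{ijk}\dot h_{il}\partial_j\dot h_{kl}$ | $1$ | $\ell=0$ |
| Extensions with a speed shift, such as Chern-Simons-Gauss-Bonnet [27] | as above | variable | $1-c_T^2\ge\ell^2\Lambda^2/4$ |

*Table I. Conditions for a theory to be the low-energy limit of a response obeying Assumptions 1–3. The first two rows refer to completions that leave $c_T$ unchanged.*

The first inequality in Eq. (6) gives a second requirement, which does not involve the cutoff. A nonzero $\ell$ must be accompanied by a parity-even term with four time derivatives, with coefficient at least $\ell^2/[4(1-c_T^2)]$ relative to the usual kinetic term.

## III. Parity-Violating Waveform Modifications

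The leading term in the derivative expansion is

$$
\delta\phi_A=\pi f\,[\ell_o-(1+z)\ell_s]. \tag{17}
$$

For the dominant mode of a quasi-circular inspiral, Ref. [1] shows that $\delta\phi_A$ multiplies the detector response by $(1+f_d\,\delta\phi_A)\,e^{ig_d\delta\phi_A}$. In terms of the beam patterns and $\xi=\cos\iota$, where $\iota$ is the inclination,

$$
f_d=\frac{2(F_+^2+F_\times^2)\,\xi(1+\xi^2)}{4F_\times^2\xi^2+F_+^2(1+\xi^2)^2},\qquad
g_d=\frac{F_+F_\times(1-\xi^2)^2}{4F_\times^2\xi^2+F_+^2(1+\xi^2)^2}.
$$

Equation (17) is linear in $u=\pi\mathcal Mf$, where $\mathcal M$ is the redshifted chirp mass. The ppE exponents are therefore $a_{\rm ppE}=b_{\rm ppE}=1$, and the coefficients are $\alpha_{\rm ppE}=f_dX$ and $\beta_{\rm ppE}=g_dX$. Equation (6) restricts their common factor to

$$
|X|=\frac{|\ell_o-(1+z)\ell_s|}{\mathcal M}\le\frac{2}{\mathcal M\Lambda}\Big[\sqrt{1-c_{T,o}^2}+(1+z)\sqrt{1-c_{T,s}^2}\Big]. \tag{18}
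$$

This can be imposed as a prior in any ppE analysis that also varies the speed of GWs.

## IV. Constraints

We now assume in addition that gamma rays travel on the light cone of Assumption 1. A template that is linear in $f$ already presupposes that the derivative expansion holds across the detector band. We accordingly take $\Lambda/2\pi\ge1$ kHz and $p_*/2\pi\ge500$ Hz.

### A. Propagation speed

GRB 170817A was detected 1.74 s after GW170817. Following Ref. [9], we suppose that the burst was emitted at most 10 s after the merger, and we use the conservative distance $D_C=26\ {\rm Mpc}=2.68\times10^{15}$ s. The GW delay then satisfies

$$
\Delta=\int(1-v)\,d\eta\le8.3\ {\rm s}.
$$

We apply this at 100 Hz, within the band from which the merger time was inferred, and to whichever helicity dominated the signal.

Since $z\le0.01$, we have $r\le0.202$ along the path. Equation (14) gives $1-c_T\le C(1-v)$ with $C=2.2$. Combining this with Eq. (6) and $1-c_T^2\le2(1-c_T)$, we find

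$$
\int\ell^2\,d\eta\le\frac{8C\Delta}{\Lambda^2}. \tag{19}
$$

The root-mean-square Chern-Simons length along the path is therefore

$$
\ell_{\rm rms}<1.2\ {\rm cm}\times\frac{1\ {\rm kHz}}{\Lambda/2\pi}. \tag{20}
$$

At a 1 kHz cutoff, the ghost bound allows 48 km. The GWTC-3 limit $M_{\rm PV}\gtrsim6.8\times10^{-21}$ GeV [8] corresponds to about 30 km.

### B. Polarization

The model tested in Ref. [8] is $\delta\phi_A=\kappa D_C\,(f/100\,{\rm Hz})$. It corresponds to $\alpha_1=0$ and constant $\beta_1$, with $\kappa=\pi\beta_1\times100$ Hz. By Eq. (15), $\ell/a$ is then a linear function of $\eta$ with slope $\beta_1$.

The flight lasts a conformal time of at least $D_C$. For any value of the intercept, it follows that $\int(\ell/a)^2d\eta\ge\beta_1^2D_C^3/12$. Equation (19) then implies

$$
\beta_1^2\le\frac{96\,C\,(1+z)^2\Delta}{\Lambda^2D_C^3},
$$

or numerically

$$
|\beta_1|<5\times10^{-26}\,\frac{1\ {\rm kHz}}{\Lambda/2\pi},\qquad
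|\kappa|<1.6\times10^{-6}\ {\rm Gpc}^{-1}\,\frac{1\ {\rm kHz}}{\Lambda/2\pi}. \tag{21}
$$

The 90% interval of Ref. [8] extends to $|\kappa|=0.048\ {\rm Gpc}^{-1}$. Equation (21) is smaller by a factor of $3\times10^4$, even at the lowest cutoff we allow. It uses the speed of gravity only along the path of GW170817.

For general time dependence, the speed at the source is needed as well. Suppose that $1-v\le3\times10^{-15}$ at both ends of the path, for both helicities and up to the wavenumber of the signal. Then Eq. (16) gives $|\delta\phi_A|<10^{-7}$ whenever $2\pi f(1+z)\le\Lambda/2$, at any distance.

## V. Discussion and Conclusions

We have shown that amplitude birefringence is controlled by the speed of GWs in any causal, passive and transparent theory. The sharp form of this statement is Eq. (5). It restricts the previously free amplitude parameters of Eq. (1), and it turns GW170817 into a constraint far stronger than the direct searches.

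Unlike those searches, Eqs. (20) and (21) depend on theoretical assumptions. A cosmological background is not exactly stationary, and curvature corrects flat-space causality conditions [28]. Appendix C shows that the square-root suppression survives, with a weaker constant, when passivity is slightly violated: the relative size of the violation simply adds to the speed deficit. For cosmic expansion we expect a violation of order $H/\Lambda\lesssim4\times10^{-22}$, well below the measured limit on the deficit. This last figure is a dimensional estimate, which we have not derived for a general theory.

The bounds do not cover true absorption or gain, however slow, because these violate Assumption 5. Nor do they cover rapidly oscillating backgrounds, a cutoff inside the detector band, or a causal cone wider than that of photons. A detection of amplitude birefringence in excess of our bounds would therefore point to a failure of one of the assumptions, which is a good reason to continue the direct searches. As in Ref. [1], we have left out modifications of GW generation. Including them, and extending Eq. (5) to absorbing media, are natural next steps.

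## Appendix A: Hilbert space representation

We derive Eqs. (8) and (9). Related boundary representations appear in Ref. [22].

Agler's theorem [21] states that if $S$ is holomorphic on the unit bidisc and $|S|\le1$, then there are Hilbert-space-valued maps $U_1,U_2$ such that

$$
1-S(\zeta)\overline{S(\zeta')}=\sum_{j=1}^2(1-\zeta_j\bar\zeta_j')\,\langle U_j(\zeta),U_j(\zeta')\rangle .
$$

Let $z_{1,2}=\omega\mp p$. We apply the theorem to $S=(W-i)/(W+i)$, with $\zeta_j=(z_j-i)/(z_j+i)$. Let $\varphi$ be the direct sum of the vectors $(W+i)U_j/(z_j+i)$, and let $B$ equal $+1$ on the first summand and $-1$ on the second. Then, throughout the tube,

$$
W(\omega,p)-\overline{W(\omega',p')}=\big\langle[(\omega-\bar\omega')-(p-\bar p')B]\,\varphi(\omega,p),\ \varphi(\omega',p')\big\rangle . \tag{A1}
$$

Let $(\omega,p)$ be a real point near which $W$ is analytic and real. Equation (A1) and Schwarz reflection give

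$$
\langle\varphi(\omega+i\tau,p),\varphi(\omega+i\tau',p)\rangle=\frac{W(\omega+i\tau,p)-W(\omega-i\tau',p)}{i(\tau+\tau')},
$$

which tends to $\partial_\omega W$ as $\tau,\tau'\to0^+$. The vectors $\varphi(\omega+i\tau,p)$ are therefore Cauchy in norm. Their limit $\varphi(\omega,p)$ has squared norm $\partial_\omega W$, and Eq. (A1) extends to pairs of such real points.

Fix $p_0$ and set $\chi_0(\omega)=\varphi(\omega,p_0)$. This curve obeys Eq. (8), and so it is continuous in norm. We next show that $\varphi(\omega,p)\to\chi_0(\omega)$ as $p\to p_0$. The norms converge, because $\partial_\omega W$ is continuous. For $\omega'\neq\omega$, Eq. (A1) gives

$$
\langle\varphi(\omega,p),\chi_0(\omega')\rangle\to\langle\chi_0(\omega),\chi_0(\omega')\rangle .
$$

Since the norms are bounded and $\chi_0$ is continuous, this limit also holds for $\omega'=\omega$. Convergence in norm follows.

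Now set $\omega'=\omega$ and $p'=p_0$ in Eq. (A1), divide by $p-p_0$, and let $p\to p_0$. The result is $\langle B\chi_0,\chi_0\rangle=-\partial_pW$.

Finally, replace the inner product by its real part and double the space, taking

$$
\chi(\omega)=\frac{\chi_0(\omega)\oplus\chi_0(-\omega)}{\sqrt2},\qquad B\to B\oplus(-B).
$$

Because $W$ is odd in $\omega$, this preserves Eq. (8) and the first relation in Eq. (9). The two summands cancel in $\langle B\chi(\omega),\chi(-\omega)\rangle$, which gives the second relation.

## Appendix B: Models that saturate the bound

Let $\Phi(t,z)$ have two complex components, and let $h=\mathbf n\cdot\Phi$ with $\mathbf n=(\cos\theta,\sin\theta)$. Consider

$$
\mathcal L=|\partial_t\Phi|^2-|\mathsf M(-i\partial_z)\Phi|^2+\bar Jh+J\bar h,
$$

$$
\mathsf M(p)=\begin{pmatrix}\Omega_0&0\\0&m\end{pmatrix}+(p-p_0)\,\mathsf O,\qquad
\mathsf O=\begin{pmatrix}v_0&\sigma_0\\ \sigma_0&-v_0\end{pmatrix},
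$$

where $0\le\Omega_0<m$, $0<v_0<1$ and $\sigma_0=\sqrt{1-v_0^2}$. These are models of the helicity-2 response only. We do not claim that they extend to nonlinear covariant theories.

The equations for $(\partial_t\Phi,\mathsf M\Phi)$ are symmetric hyperbolic. Since $\mathsf O^2=1$, the energy flux never exceeds the energy density $|\partial_t\Phi|^2+|\mathsf M\Phi|^2$ in magnitude. Signals therefore stay within the light cone, and the work done below a spacelike slice equals the nonnegative energy crossing it. Assumptions 1 and 2 hold.

The response is $G=\mathbf n^T(\mathsf M^2-\omega^2)^{-1}\mathbf n$. Thus $\Omega(p)$ is the lower eigenvalue of $\mathsf M$, and $1/\mathcal K=(\mathbf n\cdot\mathbf w)^2$, where $\mathbf w$ is its unit eigenvector. At $p_0$, first-order perturbation theory gives $\Omega=\Omega_0$, $v=v_0$ and $d\mathbf w/dp=(0,-\sigma_0/(m-\Omega_0))$. The only poles of $\mathcal D$ are at the zeros $\omega=\pm\Lambda$ of $G$. At $p_0$ we thus have

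$$
\frac{d\ln\mathcal K}{dp}=\frac{2\sigma_0\tan\theta}{m-\Omega_0},\qquad
\Lambda^2=m^2\cos^2\theta+\Omega_0^2\sin^2\theta . \tag{B1}
$$

For $0<\Omega_0<\Lambda$, the choice $m=\Lambda^2/\Omega_0$ and $\tan\theta=\Lambda/\Omega_0$ solves the second relation. The first then becomes $2\Lambda\sigma_0/(\Lambda^2-\Omega_0^2)$, which is equality in Eq. (5). The graviton can also be kept massless. Indeed,

$$
\det\mathsf M=\Omega_0m+v_0(m-\Omega_0)(p-p_0)-(p-p_0)^2
$$

has a root with $p<p_0$, and we choose $p_0$ so that this root is $p=0$.

For $\Omega_0=p_0=0$ we have $c_T=v_0$, $\Lambda=m\cos\theta$, and

$$
\ell=\frac{2\sqrt{1-c_T^2}}{\Lambda}\,\sin\theta .
$$

Varying $\theta$ in $(-\pi/2,\pi/2)$ at fixed $\Lambda$ covers the whole interior of the range allowed by Eq. (6). Moreover $K(\omega^2,0)=(m^2-\omega^2)/(\Lambda^2-\omega^2)$, so that $\partial\ln K/\partial\omega^2=\sin^2\theta/\Lambda^2$ at the origin. The first inequality in Eq. (6) is therefore saturated for every $\theta$.

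## Appendix C: Approximate passivity

The following estimate does not use Agler's theorem or Assumptions 1 and 2.

Let $\mathcal D$ have the form (3), with $K$ and $\Omega$ holomorphic on $|\omega|\le\Lambda$, $|p|\le\Lambda/2$ and real for real arguments. Normalize $K(0,0)=1$, and suppose that on this set

$$
|K|\le K_*,\qquad |p-\Omega|\le\epsilon_1\Lambda,\qquad \epsilon_1\le\tfrac14 .
$$

Suppose also that ${\rm Im}\,W\ge-\epsilon_2\Lambda$, with $\epsilon_2\ge0$, at the points

$$
|p|=\Lambda/2,\qquad {\rm Im}\,p\ge0,\qquad \omega=p+u,\qquad -\Lambda/20\le u\le\Lambda/20 .
$$

These points lie on the boundary of the tube, so exact passivity would give $\epsilon_2=0$. We will show that the coefficients of $\mathcal K=1+\sum_{n\ge1}\mathcal K_np^n$ obey

$$
|\mathcal K_n|\le16K_*\Big(\frac2\Lambda\Big)^n\sqrt{\epsilon_1+\epsilon_2}\,. \tag{C1}
$$

Set $\Lambda=1$ and fix $p$ on the semicircle. With $\omega=p+u$, write

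$$
W=u\,Q(u)+K\,\frac{p^2-\Omega^2}{\omega},\qquad Q(u)=K(\omega^2,p)\Big(1+\frac p\omega\Big).
$$

For complex $|u|\le1/4$ we have $1/4\le|\omega|\le3/4$. The second term in $W$ is then at most $4K_*\epsilon_1(1+\epsilon_1)\le5K_*\epsilon_1$ in modulus. Also $|Q|\le3K_*$ and $Q(0)=2K(p^2,p)$, so Schwarz's lemma gives $|Q(u)-Q(0)|\le20K_*|u|$.

Let $I={\rm Im}\,K(p^2,p)$. For real $|u|\le1/20$, these estimates imply

$$
-\epsilon_2\le2uI+20K_*u^2+5K_*\epsilon_1 .
$$

Choosing $u=-I/(20K_*)$, and using $K_*\ge1$, we find $|I|\le10K_*\sqrt{\epsilon_1+\epsilon_2}$.

Cauchy's estimate gives $|\partial_\omega K|\le4K_*$ for $|\omega|\le3/4$. Hence $|\mathcal K(p)-K(p^2,p)|\le4K_*\epsilon_1\le2K_*\sqrt{\epsilon_1}$, and so $|{\rm Im}\,\mathcal K|\le12K_*\sqrt{\epsilon_1+\epsilon_2}$ on the semicircle. Since the coefficients $\mathcal K_n$ are real,

$$
2^{-n}\mathcal K_n=\frac2\pi\int_0^\pi{\rm Im}\,\mathcal K(e^{i\vartheta}/2)\,\sin n\vartheta\;d\vartheta .
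$$

Equation (C1) follows from $\int_0^\pi|\sin n\vartheta|\,d\vartheta=2$ and $48/\pi<16$.
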